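# Congruence RFRS towers by counting mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agol and Stover proved that the Bianchi groups $\mathrm{PSL}_2(\mathcal O_d)$ with $d\not\equiv-1\pmod 8$ contain RFRS towers of congruence subgroups, and hence fiber on a congruence cover. We give a short elementary proof that works for every $d$. It rests on one explicit homomorphism, a signed count of mirror crossings, and uses no computer calculation, building or commensurator. In an independent last section we give a computer-free proof of their second theorem, that a cocompact lattice in $\mathrm{PU}(2,1)$ is RFRS.

## 1. Introduction

For a group $G$, let $R(G)$ be the kernel of $G\to H_1(G;\mathbb Q)$. It consists of the elements killed by every homomorphism from $G$ to a torsion-free abelian group. A *RFRS tower* [A] is a chain $G_0\ge G_1\ge\cdots$ of finite-index normal subgroups of $G_0$ with
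$$\bigcap_j G_j=1\qquad\text{and}\qquad R(G_j)\le G_{j+1}\ \text{ for all } j.$$
Then $G_0$ is called RFRS. Such a group is torsion-free, and $H_1(G_0;\mathbb Q)\ne0$ unless $G_0=1$.

### Previous results

Let $d\geq 1$ be square-free, and let $\mathcal O_d$ be the ring of integers of $\mathbb Q(\sqrt{-d})$. Agol, Long and Reid [ALR] virtually embedded every Bianchi group in a right-angled reflection group in $\mathrm O(6,1;\mathbb Z)$. Chu [C] did this at a level independent of $d$. Agol [A] showed that right-angled reflection groups are virtually RFRS. His towers come from repeatedly doubling a chamber, and they give no congruence information.

The best previous result on congruence towers that I know is the following.

> **Theorem** (Agol–Stover [AS, Theorem 1.1]). If $d\not\equiv-1\pmod 8$, then $\mathrm{PSL}_2(\mathcal O_d)$ contains a RFRS tower of congruence subgroups. In particular, the Bianchi orbifold fibers on a congruence cover.

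Their proof starts from a Magma calculation that the level 4 subgroup of $\mathrm O(4,1;\mathbb Z)$ has abelianization $\mathbb Z^{55}$. It then intersects conjugates of this subgroup, chosen inductively using weak approximation and the Bruhat–Tits tree of $\mathrm O(4,1;\mathbb Q_2)$. They note that congruence link complements also give $d=7,15,23,31,47,71$. They leave the other values of $d$ open.

### What is new

Let $B(m)$ be the image in $\mathrm{PSL}_2(\mathcal O_d)$ of $\{g\in\mathrm{SL}_2(\mathcal O_d):g\equiv1 \bmod m\}$.

**Theorem A.** *For every square-free $d\ge1$ there is a RFRS tower $B(8)=\Delta_0\ge\Delta_1\ge\cdots$ with $\Delta_j\ge B(2^{j+3})$ for all $j$. Consequently $\mathbb H^3/B(2^k)$ fibers over the circle for all large $k$.*

This contains the Agol–Stover theorem, removes the restriction on $d$, and starts the tower at a level independent of $d$.

Let $L=\mathbb Z^{n+1}$, with basis $e_0,\dots,e_n$ and bilinear form
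$$\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_ny_n.$$
Let $\Gamma(N)$ be the group of isometries of $L$ that are congruent to $1$ modulo $N$ and preserve the sheet $\mathbb H^n=\{x\in\mathbb R^{n+1}:\langle x,x\rangle=-1,\ x_0>0\}$. The new ingredient is the following.

**Theorem B.** *Let $3\le n\le7$, and let $N\ge4$ be even. There is a homomorphism $\Phi$ from $\Gamma(N)$ to the additive group $M_{n+1}(\mathbb Z)$ such that*
$$\gamma\equiv1-2\Phi(\gamma)\pmod{2N}\qquad\text{for all }\gamma\in\Gamma(N).$$
*In particular $\ker\Phi\le\Gamma(2N)$, so $\Gamma(4)\ge\Gamma(8)\ge\Gamma(16)\ge\cdots$ is a RFRS tower.*

So no tower has to be constructed and no homology group has to be computed: the principal congruence tower is already RFRS. Agol and Stover ask when this happens [AS, §4]. Only $n=6$ is needed for Theorem A.

Section 5 gives a computer-free proof of the other theorem of [AS].

### Results quoted

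The towers in Theorems A and B use only Lagrange's four-square theorem and the following textbook fact.

**Presentation of reflection groups** [VS, Chapter 5, §1]. A discrete group generated by reflections of $\mathbb H^n$ is generated by the reflections in the walls of a fundamental chamber. Its defining relations are $s^2=1$, and $(st)^m=1$ whenever the walls of $s$ and $t$ meet at angle $\pi/m$.

To pass from a tower to a fibration we use Agol's criterion, exactly as [AS] does.

**Agol's criterion** [A, Theorem 5.1 and its proof]. Let $M$ be a compact, connected, orientable, irreducible 3-manifold with $\chi(M)=0$ and $H^1(M;\mathbb Q)\ne0$. If $(G_j)$ is a RFRS tower with $G_0=\pi_1M$, then the cover corresponding to some $G_j$ fibers over the circle.

## 2. The level two group

Fix $3\le n\le7$. A *root* is a vector $\alpha\in L$ with $\langle\alpha,\alpha\rangle=1$. Write $\alpha^*$ for the integer row vector $\langle\alpha,\cdot\rangle$. The reflection in a root $\alpha$ is
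$$s_\alpha=1-2\alpha\alpha^*\in\Gamma(2).$$

The next lemma is due to Ratcliffe and Tschantz [RT]; see also [ERT, Theorem 2.1]. To be self-contained, we prove it by the classical descent for $\mathrm O(n,1;\mathbb Z)$.

**Lemma 1.** *The group $\Gamma(2)$ has a presentation with generators $s_\alpha$, for $\alpha$ in some set $S$ of roots, and relations $s_\alpha^2=1$ together with relations $s_\alpha s_{\alpha'}=s_{\alpha'}s_\alpha$ for orthogonal pairs $\alpha,\alpha'\in S$.*

*Proof.* Let $W\le\Gamma(2)$ be generated by the reflections in all roots. It is normal in $\Gamma(1)$. Let $H\le\Gamma(1)$ be the stabilizer of $\kappa=(3,1,\dots,1)$. We prove $W=\Gamma(2)$ by showing that $WH=\Gamma(1)$ and $H\cap\Gamma(2)=1$.

The group $WH$ contains all signed permutations of $x_1,\dots,x_n$, and these form the stabilizer of $e_0$. It also contains the reflection $r(x)=x-\langle x,\nu\rangle\nu$, where $\nu=e_0+e_1+e_2+e_3$, because $\nu\perp\kappa$.

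Given $\gamma\in\Gamma(1)$, choose $x\in WH\gamma e_0$ with $x_0$ minimal and $x_1\ge\dots\ge x_n\ge0$. The inequality $(rx)_0\ge x_0$ says that $x_0\ge x_1+x_2+x_3$. As $n\le7$, we get
$$x_0^2\ \ge\ x_1^2+x_2^2+5x_3^2+2x_1x_2\ \ge\ \sum_{i=1}^n x_i^2+2x_1x_2\ =\ x_0^2-1+2x_1x_2.$$
Hence $x_2=0$. Then $x_0^2-x_1^2=1$, so $x=e_0$ and $\gamma\in WH$.

Now let $\gamma\in H\cap\Gamma(2)$ and $1\le i\le n$. The vector $y=(\gamma e_i-e_i)/2$ lies in $L\cap\kappa^\perp$. All coordinates of $\kappa$ are odd, so $\langle y,y\rangle\equiv\langle y,\kappa\rangle=0\pmod2$. Also $y=(\gamma p-p)/2$, where $p$ is the projection of $e_i$ to the positive definite space $\kappa^\perp$. Thus
$$\langle y,y\rangle\le\langle p,p\rangle=1+\tfrac1{9-n}<2,$$
and $y=0$. So $\gamma$ fixes $\kappa,e_1,\dots,e_n$, and $\gamma=1$.

Therefore $\Gamma(2)=W$ is a discrete reflection group. Let $s$ be any reflection in it, with primitive normal vector $\alpha\in L$. Choose $x\in L$ with $\langle x,\alpha\rangle=1$. Then $\alpha/\langle\alpha,\alpha\rangle=(x-sx)/2\in L$, so $\alpha$ is a root. If two distinct mirrors meet, their roots satisfy $|\langle\alpha,\alpha'\rangle|<1$, and hence $\langle\alpha,\alpha'\rangle=0$. The quoted presentation therefore has the stated form. ∎

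## 3. Proof of Theorem B

No root $\beta$ is congruent to $-\beta$ modulo $N$, since $N$ does not divide $\langle2\beta,\beta\rangle=2$. We can therefore choose a representative $\widehat\beta\in L$ for each residue class of roots modulo $N$ in such a way that
$$\widehat{-\beta}=-\widehat\beta.$$

For a word $w=s_{\alpha_1}\cdots s_{\alpha_k}$ with all $\alpha_i\in S$, put $\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$. Then
$$s_{\alpha_1}\cdots s_{\alpha_{i-1}}-s_{\alpha_1}\cdots s_{\alpha_i}=2\beta_i\alpha_i^*.$$
Summing over $i$ gives
$$1-w=2\sum_{i=1}^k\beta_i\,\alpha_i^*.\tag{1}$$
Define
$$\Phi(w)=\sum_{i=1}^k\widehat{\beta_i}\,\alpha_i^*\ \in\ M_{n+1}(\mathbb Z).$$

*The matrix $\Phi(w)$ depends only on the element $w\in\Gamma(2)$.* By Lemma 1 there are two moves to check. Inserting $s_\alpha s_\alpha$ inserts two terms $\widehat\beta\alpha^*$ and $\widehat{-\beta}\,\alpha^*$, which cancel. Exchanging adjacent letters with orthogonal roots exchanges their two terms, since each of the two reflections fixes the other's root. Neither move changes any other term.

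*The map $\Phi$ is additive on $\Gamma(N)$.* The terms of $\Phi(ww')$ are those of $\Phi(w)$, followed by those of $\Phi(w')$ with each root $\beta$ replaced by $w\beta$. If $w\equiv1\pmod N$, then $\widehat{w\beta}=\widehat\beta$. So $\Phi(ww')=\Phi(w)+\Phi(w')$.

Finally, $\widehat{\beta_i}\equiv\beta_i\pmod N$, so (1) gives $1-w\equiv2\Phi(w)\pmod{2N}$. ∎

**Remark.** The $\beta_i$ are the normals of the mirrors crossed by the gallery $w$. Thus $\Phi$ is a signed count of crossings, weighted by the type of the mirror and by its normal modulo $N$. Intersection numbers with mirrors also underlie [A, Theorem 2.2], and (1) is the fundamental formula of Fox calculus. The new observation is that, because of the factor 2 in (1), counts defined at level $N$ determine the matrix modulo $2N$.

## 4. Proof of Theorem A

We use the four-square embedding, following the idea of [ALR] and [C]. Take $n=6$, and choose $u=(0,0,0,u_3,u_4,u_5,u_6)\in L$ with $\langle u,u\rangle=d$. Put $\delta=\sqrt{-d}$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Identify the real span $V$ of $e_0,e_1,e_2,u$ with the Hermitian $2\times2$ matrices by
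$$x_0e_0+x_1e_1+x_2e_2+yu\ \longleftrightarrow\ X=\begin{pmatrix}x_0+x_1&x_2\\x_2&x_0-x_1\end{pmatrix}+y\delta J.$$
The quadratic form on $V$ becomes $-\det X$. Let $g\in\mathrm{SL}_2(\mathbb C)$ act on $V$ by $X\mapsto gX\bar g^{T}$, and trivially on $V^\perp$. This defines a faithful representation $\rho$ of $\mathrm{PSL}_2(\mathbb C)$ that preserves the form. By connectedness it also preserves the sheet $\mathbb H^6$.

**Lemma 2.** *$\rho(B(2N))\le\Gamma(N)$ for every $N\ge1$.*

*Proof.* Let $g\in\mathrm{SL}_2(\mathcal O_d)$ with $g\equiv1\pmod{2N}$, and let $x\in L$. The projection of $x$ to $V$ has $y=\langle x,u\rangle/d$. So it has the form $X=A+kJ/\delta$ with $A\in M_2(\mathbb Z)$ and $k\in\mathbb Z$.

Clearly $gA\bar g^T\equiv A\pmod{2N}$. Since $z-\bar z\in\delta\mathbb Z$ for all $z\in\mathcal O_d$, we have $\bar g\equiv g\pmod{2N\delta}$. Hence
$$gJ\bar g^T\equiv gJg^T=J\pmod{2N\delta}.$$
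So the Hermitian matrix $gX\bar g^T-X$ has entries in $2N\mathcal O_d$. Its diagonal entries lie in $2N\mathbb Z$ and its other entries lie in $N\mathbb Z[\delta]$. Its four coordinates $x_0,x_1,x_2,y$ therefore lie in $N\mathbb Z$. Thus $\rho(g)x-x\in NL$. ∎

Now define
$$\Delta_j=\{g\in B(8):\rho(g)\in\Gamma(2^{j+2})\}.$$
By Lemma 2, $\Delta_0=B(8)$, and $\Delta_j$ is a normal subgroup of $\Delta_0$ containing $B(2^{j+3})$. The $\Delta_j$ intersect trivially because $\rho$ is faithful. By Theorem B with $N=2^{j+2}$, the homomorphism $\Phi\circ\rho:\Delta_j\to M_7(\mathbb Z)$ has kernel contained in $\Delta_{j+1}$. Hence $R(\Delta_j)\le\Delta_{j+1}$, and $(\Delta_j)$ is a RFRS tower of congruence subgroups.

In particular $B(8)$ is torsion-free. So $\mathbb H^3/B(8)$ is the interior of a compact orientable irreducible 3-manifold with toral boundary. By Agol's criterion some $\mathbb H^3/\Delta_j$ fibers over the circle. So do its finite covers $\mathbb H^3/B(2^k)$ for $k\ge j+3$. This proves Theorem A. ∎

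## 5. The Kähler example

This section is independent of §§2–4 and has its own notation.

**Theorem C** ([AS, Theorem 1.2]). *There is a torsion-free cocompact lattice in $\mathrm{PU}(2,1)$ with a RFRS tower of congruence subgroups. It is a Kähler group that does not embed in a finite direct product of surface groups and abelian groups.*

We use the same lattice as Agol and Stover, and we keep their idea of intersecting conjugates. A commutator calculation replaces their machine computation of the abelianization, and Borel density replaces the building.

Let $\zeta$ be the fifth root of unity of argument $72^\circ$. Put
$$\mathcal O=\mathbb Z[\zeta],\qquad \varpi=1-\zeta,\qquad \tau=\tfrac{\sqrt5-1}2.$$
Then $\mathcal O/\varpi=\mathbb F_5$, and both $\tau$ and $\sqrt5/\varpi^2$ are units. Let $U\le\mathrm{GL}_3(\mathcal O)$ be the unitary group of
$$h(x,x)=|x_1|^2+|x_2|^2-\tau|x_3|^2,$$
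and let $U_k$ be its principal congruence subgroup of level $\varpi^k$. The scalars in $U_1$ are the powers of $\zeta$. So $\Gamma=U_2$ embeds in $G=U_1/\langle\zeta\rangle\le\mathrm{PU}(2,1)$, and we identify $\Gamma$ with its image.

We quote the classical uniformization of five points on the line.

**Uniformization** (Deligne–Mostow [DM], Yamazaki–Yoshida [YY]; see also [K, §6]). The group $G$ is a cocompact lattice. Its quotient orbifold is $\overline{\mathcal M}_{0,5}$ with weight 5 on each of the ten boundary curves. Thus $G$ is the pure mapping class group of the five-punctured sphere modulo the fifth powers of all Dehn twists.

The corresponding group for four punctures is the triangle group
$$T=\langle x,y,z\mid x^5=y^5=z^5=xyz=1\rangle.$$
Forgetting a puncture sends twists to twists or to $1$, and every twist lifts to a twist. So we get surjections $f_1,\dots,f_5:G\to T$. By the Birman exact sequence, $F=\ker f_5$ is generated by elements $a_1,\dots,a_4$ with $a_1a_2a_3a_4=1$. Here $a_i$ is the twist that pushes the fifth puncture around the $i$th. For $i\le4$, the map $f_i$ kills $a_i$ and sends the other three to standard generators of $T$.

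**Step 1: $\Gamma=[G,G]$.** The group $G$ is generated by $a_1,a_2,a_3$ and two twists lifting generators of $T$. Its abelianization therefore has order at most $5^5$.

The map $\gamma\mapsto(1-\gamma)/\varpi$ embeds $U_1/U_2$ in the additive group $M_3(\mathbb F_5)$. For $h(v,v)\neq0$, consider the unitary reflection
$$r_v(x)=x-\varpi\,\frac{h(x,v)}{h(v,v)}\,v.$$
The six vectors
$$e_1,\quad e_2,\quad e_3,\quad e_1+e_3,\quad e_2+e_3,\quad e_1+e_2+\tau^{-1}e_3$$
have unit norms $1,1,-\tau,\tau^2,\tau^2,\tau^2$, so their reflections lie in $U_1$. The images of these reflections in $M_3(\mathbb F_5)$ are independent, because the six matrices $vv^T$ are independent modulo $\varpi$. Thus $G/\Gamma$ is abelian of order at least $5^5$, which proves Step 1.

**Step 2: $R(\Gamma)\le U_4$.** Write $C_1,C_2,\dots$ for the terms of the lower central series. The group $C_2T=[T,T]$ is a closed orientable surface group, since all torsion in $T$ survives in its abelianization $(\mathbb Z/5)^2$. So $C_2T$ has torsion-free abelianization. By Step 1, every $\gamma\in R(\Gamma)$ therefore satisfies
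$$f_i(\gamma)\in[C_2T,C_2T]\le C_4T\qquad(1\le i\le5).$$
Also $C_4G\le U_4$, since $[U_j,U_k]\le U_{j+k}$. So it suffices to prove the following.

*Claim. If $\gamma\in G$ and $f_i(\gamma)\in C_4T$ for all $i$, then $\gamma\in C_4G$.*

In degrees at most 3, the Lie algebra $\bigoplus_k C_kT/C_{k+1}T$ agrees with the free Lie algebra over $\mathbb F_5$ on $x,y$. To see this, map $T$ to the units of $\mathbb F_5\langle X,Y\rangle/(X,Y)^4$ by $x\mapsto1+X$ and $y\mapsto1+Y$. This is allowed because every element with constant term 1 has fifth power 1. The elements $X,Y,[X,Y],[[X,Y],X],[[X,Y],Y]$ are independent in this algebra, which gives the assertion.

Since $f_5(C_4G)=C_4T$, we may assume that $\gamma\in F$. Suppose that $\gamma\in C_kF$ with $k\le3$. Its class modulo $C_{k+1}F$ is a homogeneous Lie polynomial $p(a,b,c)$ of degree $k$ over $\mathbb F_5$, evaluated at the classes of $a_1,a_2,a_3$. Applying $f_1,\dots,f_4$ shows that $p$ vanishes under each of the substitutions
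$$a=0,\qquad b=0,\qquad c=0,\qquad c=-a-b.$$
By the first three, every monomial of $p$ involves all three letters. So $p=0$ if $k\le2$, and $p=\lambda[[a,b],c]+\mu[[a,c],b]$ if $k=3$. In that case the fourth substitution gives
$$\lambda[[a,b],a]+(\lambda+\mu)[[a,b],b]=0,$$
so again $p=0$. Thus $\gamma\in C_{k+1}F$. Taking $k=1,2,3$ in turn proves the claim.

**Step 3: the tower.** Let $\Sigma$ be the set of $h$-unitary matrices $\sigma$ such that $\varpi\sigma$ and $\varpi\sigma^{-1}$ have entries in $\mathcal O$. Then $1\in\Sigma=\Sigma^{-1}=U\Sigma$. Let $\Sigma^j$ be the set of products of $j$ elements of $\Sigma$, and put
$$\Gamma_j=\bigcap_{g\in\Sigma^j}g\Gamma g^{-1}.$$
These groups form a descending chain of normal subgroups of $\Gamma_0=\Gamma$. For $g\in\Sigma^j$ the matrices $\varpi^jg^{\pm1}$ are integral, so $\Gamma_j\ge U_{2j+2}$. In particular, Step 2 gives $R(\Gamma)\le\Gamma_1$. Therefore
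$$R(\Gamma_j)\le\bigcap_{g\in\Sigma^j}gR(\Gamma)g^{-1}\le\bigcap_{g\in\Sigma^j}g\Gamma_1g^{-1}=\Gamma_{j+1}.$$

It remains to show that $K=\bigcap_j\Gamma_j$ is trivial. It is normalized by the image $\Lambda$ of $\langle\Sigma\rangle$ in $\mathrm{PU}(2,1)$.

For $v=(1,1,1)$ we have $h(v,v)=\sqrt5\,\tau$. So $\sigma=r_v\operatorname{diag}(-1,1,1)$ lies in $\Sigma$, and its trace $1+\varpi/\sqrt5$ is not an algebraic integer. No positive power of $\sigma$ is a scalar multiple of an element of $U$. Indeed, determinants would force the scalar to be a unit, and then the eigenvalues of $\sigma$ would be algebraic integers.

Thus $\Lambda$ contains a lattice with infinite index, so it is not discrete. By Borel density, the Lie algebra of its closure is a nonzero ideal of the simple Lie algebra $\mathfrak{su}(2,1)$. Hence $\Lambda$ is dense. The discrete group $K$ is then normal in $\mathrm{PU}(2,1)$, so $K=1$.

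**Step 4: conclusion.** The group $\Gamma$ is RFRS, hence torsion-free. It is therefore the fundamental group of a compact, negatively curved Kähler surface. In particular it contains no $\mathbb Z^2$, so any two nontrivial normal subgroups intersect nontrivially. If $\Gamma$ embeds in a finite product, it must therefore embed in one factor. But $\Gamma$ is nonabelian and has cohomological dimension 4, so it embeds in neither an abelian group nor a surface group. ∎
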